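\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Cq}{\mathcal{C}_q}
\newcommand{\Err}{\mathcal{R}}
\newcommand{\n}{\mathsf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Free-discontinuity problems with doubling growth]{Strong existence for free-discontinuity problems with nearly linear and general doubling growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
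\subjclass[2020]{49J45, 46E30, 35B65}
\keywords{free-discontinuity problems, nearly linear growth, double phase, density lower bound}

\begin{abstract}
We prove the density lower bound, and the existence of strong minimizers, for free-discontinuity energies whose bulk density $\varphi(x,|\nabla u|)$ is convex, superlinear and doubling, with a Dini condition in $x$. This settles the $L\log L$ case, left open by Leone, Scilla, Solombrino and Verde. For double-phase energies we obtain the optimal range $q\le p(1+\alpha)$. Examples show that the doubling condition cannot be dropped, and that mere continuity in $x$ is not enough at $L\log L$ growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the minimization of energies with principal part
\begin{equation}\label{strong}
\int_{\Omega\setminus K}\varphi(x,|\nabla u|)\dd x+\Hd(K),
\end{equation}
where $K$ is relatively closed in an open set $\Omega\subset\R^d$ and $u$ is a scalar Sobolev function on $\Omega\setminus K$. The choice $\varphi(x,t)=t^2$ corresponds to the Mumford--Shah functional \cite{MS}. Minimizers are found in two stages. One first works in $SBV$ with the weak energy
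\begin{equation}\label{weak}
F(u,A):=\int_A\varphi(x,|\nabla u|)\dd x+\Hd(S_u\cap A),
\end{equation}
and for this it suffices that $\varphi$ be convex and superlinear in $t$. One then shows that the jump set of a minimizer is essentially closed, by means of the density lower bound
\begin{equation}\label{dlb}
F(u,B_\rho(x))\ge\theta_0\rho^{d-1}
\end{equation}
for small balls centred on that set.

De Giorgi, Carriero and Leaci \cite{DCL} proved \eqref{dlb} for $\varphi=t^p$, $p>1$, by a blow-up argument. It was later adapted to anisotropic integrands with $p$-growth \cite{FF,FMT}, to variable exponents \cite{LSSV1}, and to linear elasticity \cite{CCI,FLS}. A different proof, through a monotonicity formula for quadratic energies, is due to Bucur and Luckhaus \cite{BL}.

For non-standard growth, the most general result known to us is that of Leone, Scilla, Solombrino and Verde \cite{LSSV}. They assume that $\varphi$ is $C^1$ in $t$, that $\varphi_t/t^{p-1}$ increases and $\varphi_t/t^{q-1}$ decreases for some $1<p\le q$, and that the condition (VA1) of H\"ast\"o and Ok \cite{HO1} holds. The latter asks that $\varphi(\cdot,t)$ have vanishing relative oscillation on balls of radius $r$, for energy densities up to order $r^{-d}$. They leave open the growth $t\log(1+t)$, for which the Sobolev theory is available \cite{FuM,DM} but the blown-up integrand is linear.

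\smallskip
\noindent\emph{Description of our results.} We only require $\varphi$ to be convex and doubling in $t$, with no smoothness or ellipticity. Theorem~\ref{thm:ahl} gives \eqref{dlb} for quasi-minimizers in each of two situations.
\begin{itemize}
\item[(A)] The relative oscillation of $\varphi$ on balls of radius $r$ satisfies a Dini condition, for energy densities up to $r^{-1-\sigma}$ with some $\sigma>0$. Nothing else is assumed on the growth.
\item[(B)] $\varphi$ grows at least like a power $p>1$, and its relative oscillation is small for energy densities up to a small multiple of $r^{-1}$.
\end{itemize}
When $\varphi$ is superlinear, strong minimizers exist (Theorem~\ref{thm:main}). Case (A) covers $L\log L$ and every slower superlinear growth. Case (B) contains the result of \cite{LSSV}. For the double-phase density $t^p+a(x)t^q$ with $a\in C^{0,\alpha}$, it replaces the range $q/p<1+\alpha/d$ coming from (VA1) by the dimension-free range
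\[
q/p\le1+\alpha .
\]
This threshold agrees with the one known for Sobolev minimizers that are a priori of class $C^{0,1-1/p}$ \cite{BCM,HO2}.

Section~\ref{sec:sharp} shows that the hypotheses cannot be relaxed much. The bound \eqref{dlb} fails for double-phase energies whenever $q/p>1+\alpha$. For $a(x)t\log(1+t)$, with $a$ having modulus of continuity $|\log r|^{-\varkappa}$, it holds if $\varkappa>1$ and fails if $\varkappa<1$. So the theorem of \cite{LSSV} does not extend to $L\log L$ under (VA1) alone. Finally, \eqref{dlb} fails for suitable quasi-minimizers for every autonomous non-doubling integrand.

The proof does not use a blow-up. At a scale where the energy is small, we replace $u$ by a smooth almost minimizer of a convex integral, with explicit errors (Lemma~\ref{lem:comp}). The smallness of oscillation times stress plays here the same role as in the calibrations of \cite{ABD}; see also \cite{CCI} for the mollification of functions with small jump set. We then distinguish two regimes. If the slope of $\varphi$ increases appreciably at some high gradient level, the gradient of the replacement essentially stays below that level, and the energy decays (Lemma~\ref{lem:tail}). If the slope is almost constant over a long range of levels, the energy density is almost monotone (Corollary~\ref{cor:mono}). The usual comparison with cones loses a non-summable amount here, and we use instead an extension built from a nonlinear parabolic flow on the sphere.

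\smallskip
\noindent\emph{Outlook.} As in \cite[Theorem~3.2]{LSSV}, our lower bound concerns the whole energy, and we treat scalar functions and radial integrands. We do not settle the borderline exponent $\varkappa=1$. Moreover, the non-doubling counterexample concerns quasi-minimizers, so strong existence for exponential growth remains open.

\section{Basic notation and preliminaries}

Throughout, $d\ge2$, $|A|$ is the Lebesgue measure of $A$, $\kappa_m$ is the volume of the unit ball of $\R^m$, and $B_r=B_r(0)$. We denote by $\varrho_\delta$ a standard radial mollifier supported in $B_\delta$. Unless otherwise stated, $C$ depends only on $d$ and on the exponent $q$ below. We use De Giorgi's iteration lemma \cite[Lemma~7.1]{Gi}: if $0\le y_{j+1}\le Mb^jy_j^{1+\alpha}$ with $b>1$, $\alpha>0$, and $y_0\le M^{-1/\alpha}b^{-1/\alpha^2}$, then $y_j\to0$.

\subsection{Convex doubling functions}

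For $q\ge1$, let $\Cq$ be the class of convex $\psi:[0,\infty)\to[0,\infty)$ such that $\psi(0)=0<\psi(1)$ and $\psi(\theta t)\le\theta^q\psi(t)$ for $\theta\ge1$, $t\ge0$. We write $\psi'$ for the right derivative. For $t,t'>0$,
\begin{gather}
\psi(t)\le t\psi'(t)\le q\psi(t),\qquad \psi'(t)t'\le q\big(\psi(t)+\psi(t')\big),\label{basic}\\
\psi(t+t')\le(1+C\theta)\psi(t)+\theta^{1-q}\psi(t')\qquad(0<\theta\le\tfrac12).\label{split}
\end{gather}
For $T>0$, let $\psi_T\le\psi$ be equal to $\psi$ on $[0,T]$ and affine with slope $\psi'(T)$ on $[T,\infty)$. If $f\in\Cq$ and $\gamma\le2^{-q-2}$, then
\begin{equation}\label{below}
|f-\psi|\le\gamma\psi\ \text{ on }[0,2T]\quad\Longrightarrow\quad\psi_T\le(1+C\gamma)f\ \text{ on }[0,\infty).
\end{equation}
Indeed, beyond $2T$ the slope of $f$ is at least $(f(2T)-f(T))/T\ge(1-2^{q+1}\gamma)\psi'(T)$.

\subsection{Facts on $BV$ and $SBV$ functions}\label{s:bv}

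We follow the notation of \cite{AFP}. In particular, $S_u$ is the approximate discontinuity set of $u$, and $\tilde u$ is the approximate limit. For $u\in SBV_{\rm loc}(\Omega)$ with $\Hd(S_u)$ locally finite, we set
\[
K_u:=\{x\in\Omega:\ \Hd(S_u\cap B_r(x))>0\text{ for all }r>0\}.
\]
This set is relatively closed, $\Hd(S_u\setminus K_u)=0$, and $u\in W^{1,1}_{\rm loc}(\Omega\setminus K_u)$.

For $u\in BV(B_2)$, consider the measure $\psi_T(|Du|):=\psi_T(|\nabla u|)\dd x+\psi'(T)|D^su|$. Jensen's inequality gives
\begin{equation}\label{jensen}
\psi_T(|\nabla(u*\varrho_\delta)|)\le\psi_T(|Du|)*\varrho_\delta\quad\text{in }B_{2-\delta}.
\end{equation}
Applying it again along segments, after mollification, we get for $0<|y|<\frac12$
\begin{equation}\label{diffq}
\int_{B_{3/2}}\psi_T\Big(\frac{|u(x)-u(x-y)|}{|y|}\Big)\dd x\le\psi_T(|Du|)(B_2).
\end{equation}

We also need the following results, in which $\Omega$ is bounded.
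\begin{itemize}
\item[(S1)] If $u_j\in SBV(\Omega)$ are equibounded, $\nabla u_j$ are equi-integrable and $\Hd(S_{u_j})$ is bounded, then a subsequence converges a.e.\ to some $u\in SBV(\Omega)$, with $\nabla u_j\rightharpoonup\nabla u$ in $L^1$ and $\Hd(S_u)\le\liminf\Hd(S_{u_j})$ \cite[Theorems~4.7, 4.8]{AFP}.
\item[(S2)] If $K\subset\Omega$ is relatively closed, $\Hd(K)<\infty$ and $v\in L^\infty\cap W^{1,1}(\Omega\setminus K)$, then $v\in SBV(\Omega)$ and $\Hd(S_v\setminus K)=0$ \cite[Proposition~4.4]{AFP}.
\item[(S3)] If a Radon measure $\mu$ satisfies $\limsup_{r\to0}r^{1-d}\mu(B_r(x))\ge\theta$ at every point of a Borel set $E$, then $\theta\Hd(E)\le\kappa_{d-1}\mu(E)$ \cite[Theorem~2.56]{AFP}.
\end{itemize}

\subsection{Auxiliary results on convex integrals}

Given a convex function $\Psi$, we call $w\in C^\infty(\overline B_1)$ a \emph{$\gamma$-minimizer of $\Psi$} if
\[
\int_{B_1}\Psi(|\nabla w|)\le\int_{B_1}\Psi(|\nabla v|)+\gamma\qquad\text{for all }v\in w+W^{1,1}_0(B_1).
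\]
The same inequality then holds in every smaller ball.

The first lemma only uses the convexity of $\psi$ at one level $R$. Testing the equation with a bounded solution times a function of its gradient is a classical device; see, e.g., \cite{BB}.

\begin{lemma}\label{lem:tail}
Given $E,N\ge1$, there is $R_0=R_0(d,q,E,N)$ with the following property. Let $R\ge R_0$, $T=R^N$, and let $\psi\in\Cq$ satisfy $\psi(1)=1$ and
\begin{equation}\label{kink}
\psi'(2R)\ge(1+R^{-1/2})\psi'(R).
\end{equation}
If $w$ is a $\gamma$-minimizer of $\psi$ with $\int_{B_1}\psi(|\nabla w|)\le E$, $|\nabla w|\le T$ and $|\nabla^2w|\le T^2$, then
\[
\int_{B_{1/4}\cap\{|\nabla w|\ge4R\}}\psi(|\nabla w|)\le8R^{1/2}\gamma+T^{-1}.
\]
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on $E$ and $N$. Put $\vartheta=R^{-1/2}$.

\emph{Step 1: Approximation.} Define $\Psi_i(|\xi|):=(\psi_i(|\cdot|)*\varrho_{1/i})(\xi)+|\xi|^2/i$. These integrands are smooth, their Hessians are bounded above and below, and $\Psi_i\to\psi$ locally uniformly. The minimizer $v_i$ of $\int_{B_1}\Psi_i(|\nabla v|)$ with boundary values $w$ is smooth in $B_1$. The affine functions
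\[
w(x_0)+\nabla w(x_0)\cdot(x-x_0)\pm T^2x_0\cdot(x_0-x)
\]
are barriers at $x_0\in\partial B_1$, so $|\nabla v_i|\le2T^2$ by the Hilbert--Haar theorem \cite[Chapter~1]{Gi}. A subsequence converges uniformly to some $v$, which minimizes $\int_{B_1}\psi(|\nabla v|)$ among Lipschitz functions with the same boundary values.

\emph{Step 2: Boundedness.} Subtract a constant so that $v$ has mean zero. The estimate $|v(x)|\le C\int_{B_1}|\nabla v(y)||x-y|^{1-d}\dd y$ and Jensen's inequality give $\int_{B_1}\psi(|v|)\le C$. Let $\eta$ be a cut-off function. Comparing $v$ with $v-\eta^q(v-k)_+$, and using convexity and $\eta^q\psi(t/\eta)\le\psi(t)$, we find
\[
\int_{\{v>k\}}\eta^q\psi(|\nabla v|)\le\int\psi\big(q|\nabla\eta|(v-k)_+\big).
\]
By \eqref{basic} and the Sobolev inequality in $W^{1,1}$,
\[
\|\eta^q\psi((v-k)_+)\|_{L^{d/(d-1)}}\le C(1+\|\nabla\eta\|_\infty)^q\int_{\{\eta>0\}}\psi((v-k)_+).
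\]
For $M\ge1$, let $k_j=M(1-2^{-j})$, and let $y_j$ be the integral of $\psi((v-k_j)_+)$ over the ball of radius $\frac12+2^{-j-1}$. The part of that ball where $v>k_{j+1}$ has measure at most $2^{(j+1)q}y_j/M$. H\"older's inequality then yields $y_{j+1}\le C^{j+1}M^{-1/d}y_j^{1+1/d}$, so $y_j\to0$ if $M$ is a large constant. The same applies to $-v$. Hence $|v_i|\le C$ in $B_{1/2}$ for large $i$.

\emph{Step 3: The set where the stress is high.} Fix a large $i$. Write $\Psi=\Psi_i$, $t=|\nabla v_i|$ and $\n=\nabla v_i/t$. Let $m=\lceil2N(5q+2)\rceil$. For $0\le j\le m$, set
\[
p_j=\Big(1+\frac{j\vartheta}{4m}\Big)\Psi'(R),\qquad r_j=\frac12-\frac j{4m},\qquad I_j=\int_{B_{r_j}\cap\{t>t_j\}}t\,\Psi'(t)^2,
\]
where $t_j\ge R$ is defined by $\Psi'(t_j)=p_j$. Let $\eta$ be a cut-off between $B_{r_{j+1}}$ and $B_{r_j}$ with $|\nabla\eta|\le4m$.

We have $\dv(\mathsf a\nabla\partial_kv_i)=0$, where $\mathsf a=\Psi''\n\otimes\n+\frac{\Psi'}t(I-\n\otimes\n)$. Let $H=0$ on $[0,t_j]$ and $H'=\Psi''+\Psi'/t$ beyond $t_j$. Then $\mathsf a\le H'I$ where $t>t_j$, and $H(t)\le C\Psi'(t)\log T$ for $t\le2T^2$. Test with $\eta^2H(t)\partial_kv_i$, sum over $k$, and use the Cauchy--Schwarz inequality. This gives
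\begin{equation}\label{cacc}
\int_{\{t>t_j\}}\eta^2t\,(\Psi''\partial_\n t)^2\le\int\eta^2tH'\,\mathsf a\nabla t\cdot\nabla t\le4\int tH^2|\nabla\eta|^2\le C(\log T)^2I_j.
\end{equation}
Next let $g=(\sqrt{\Psi'(t)}-\sqrt{p_j})_+$, and test $\dv(\Psi'(t)\n)=0$ with $v_i\eta^2g^2$. By Step 2 and Young's inequality,
\[
\int\eta^2g^2\,t\Psi'\le C\int\frac{\Psi'}t\big(\eta^2|\partial_\n g|^2+g^2|\nabla\eta|^2\big).
\]
On $\{t>t_j\}$ we have $4\Psi'|\partial_\n g|^2=(\Psi''\partial_\n t)^2$, $g^2\le\Psi'$ and $1/t\le t/R^2$. By \eqref{cacc}, the right-hand side is therefore at most $CR^{-2}(\log T)^2I_j$. On $\{t>t_{j+1}\}$ we have $g^2\ge\vartheta^2\Psi'/C$. Thus
\[
I_{j+1}\le CR^{-1}(\log R)^2I_j\le R^{-1/2}I_j
\]
if $R_0$ is large. Since $I_0\le CT^{4q}$, and $t\Psi'(t)^2\ge1$ for $t>R$, the set $Z_i:=B_{1/4}\cap\{t>t_m\}$ satisfies $|Z_i|\le I_m\le T^{-q-1}$.

\emph{Step 4: Back to $w$.} The function
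\[
\mathcal D:=\Psi(|\nabla w|)-\Psi(t)-\Psi'(t)\,\n\cdot(\nabla w-\nabla v_i)
\]
is nonnegative, and $\int_{B_1}\mathcal D\le\gamma+o(1)$ as $i\to\infty$. By convexity,
\[
\mathcal D\ge\Psi(|\nabla w|)-\Psi(2R)-\Psi'(t)(|\nabla w|-2R).
\]
In $B_{1/4}\setminus Z_i$ we have $\Psi'(t)\le p_m\le(1+\vartheta/2)\psi'(R)$ for large $i$. At the points of this set where $|\nabla w|\ge4R$, \eqref{kink} gives
\[
\mathcal D\ge\frac\vartheta4\big(\psi(|\nabla w|)-\psi(2R)\big)-o(1)\ge\frac\vartheta8\psi(|\nabla w|)-o(1),
\]
uniformly. The contribution of $Z_i$ is at most $\psi(T)|Z_i|\le T^{-1}$. Letting $i\to\infty$ concludes the proof.
\end{proof}

The second lemma says that an integrand with almost constant slope obeys the same extension inequality as the total variation, with exactly the same constant. The sign of the trace term in \eqref{bochner} has been used before to propagate gradient bounds; compare \cite{LR}.

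\begin{lemma}\label{lem:ext}
Let $n\ge3$. Let $\Phi$ be convex on $[0,\infty)$, linear near $0$ and affine near $\infty$, with
\begin{equation}\label{flat}
0<\Phi'(0)\le\Phi'\le(1+c_n)\Phi'(0),\qquad c_n:=\frac1{8n}.
\end{equation}
Let $B\subset\R^{n+1}$ be a ball of radius $\rho$, and let $z\in C^\infty(\partial B)$. Then
\[
\inf_V\int_B\Phi(|\nabla V|)\le\frac\rho n\int_{\partial B}\Phi(|\nabla_{\partial B}z|)\dd\mathcal H^n,
\]
where $V\in W^{1,1}(B)$ is locally Lipschitz on $\overline B$ away from the centre, and $V=z$ on $\partial B$.
\end{lemma}

\begin{proof}
By scaling and mollification we may assume that $B$ is the unit ball and $\Phi(t)=t+\phi(t)$. Here $\phi$ is smooth and convex, vanishes near $0$, is affine near $\infty$, and $0\le\phi'\le c_n$. For $s\ge0$ put
\[
\phi_s(t)=e^{-s}\phi(e^st),\qquad\Phi_s(t)=t+\phi_s(t),\qquad b(s,t)=\partial_s\phi_s=t\phi_s'-\phi_s.
\]
Then $0\le b\le c_nt$ and $\partial_tb=t\phi_s''\ge0$.

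\emph{Step 1: The flow.} Fix $\alpha,s_1>0$ and $\kappa=1/(n-1)$. On $\mathbb S^n\times[0,s_1]$ we solve
\[
\partial_sW=\kappa\dv Y+\alpha\Delta W,\qquad W(\cdot,0)=z,\qquad Y:=b(s,t)\,\n,
\]
where $t=|\nabla W|$, $\n=\nabla W/t$, and all operators are those of the sphere. The flux is a smooth function of $(s,\nabla W)$, whose derivative in $\nabla W$ is bounded and uniformly elliptic. A smooth solution therefore exists by the classical theory \cite[Chapter~V]{LSU}.

For smooth vector fields on $\mathbb S^n$, Bochner's identity reads
\begin{equation}\label{bochner}
\int\dv X_1\dv X_2=\int\tr(\nabla X_1\nabla X_2)+(n-1)X_1\cdot X_2.
\end{equation}
Suppose $X_k=A_k(t)\n$. Split $\nabla^2W$ into blocks according to $\n$ and $\n^\perp$. Where $t>0$,
\[
\tr(\nabla X_1\nabla X_2)=A_1'A_2'W_{\n\n}^2+\frac{A_1'A_2+A_1A_2'}t|W_{\n\perp}|^2+\frac{A_1A_2}{t^2}|W_{\perp\perp}|^2.
\]
All terms are nonnegative when $A_1,A_2$ are nonnegative and nondecreasing.

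Taking $X_1=\nabla W$, we get $\frac{\mathrm d}{\mathrm ds}\int t^2\le-2\alpha\int(\Delta W)^2$. Hence
\begin{equation}\label{visc}
\alpha\int_0^{s_1}\!\!\int|\Delta W|\le C(n,z)\sqrt{\alpha s_1}.
\end{equation}
Next take $A_1=t/\sqrt{t^2+\iota^2}+\phi_s'$ with $\iota>0$, and set
\[
Q(s):=\int\Big(t(\phi_s'')^2W_{\n\n}^2+\frac b{t^2}|W_{\perp\perp}|^2\Big),\qquad\mathcal A(s):=\int\Phi_s(t).
\]
Since $\kappa(n-1)=1$, \eqref{bochner} gives
\[
\frac{\mathrm d}{\mathrm ds}\int\big(\sqrt{t^2+\iota^2}+\phi_s(t)\big)\le\int(1-A_1)b-\kappa\int\Big(t(\phi_s'')^2W_{\n\n}^2+\frac{A_1b}{t^2}|W_{\perp\perp}|^2\Big).
\]
As $\iota\to0$, $A_1$ tends to $1+\phi_s'\ge1$ on $\{b>0\}$. Integrating in $s$, we conclude that
\begin{equation}\label{dissip}
\mathcal A(s)\le\mathcal A(0)-\kappa\int_0^sQ.
\end{equation}
Finally, $\dv Y=t\phi_s''W_{\n\n}+\frac bt\tr W_{\perp\perp}$. The Cauchy--Schwarz inequality and $t+(n-1)b\le(1+nc_n)t$ yield
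\begin{equation}\label{speed}
\int_{\{t>0\}}\frac{(\dv Y)^2}t\le(1+nc_n)Q.
\end{equation}

\emph{Step 2: The extension.} Define $V(e^{-s}\theta):=W(\theta,\min\{s,s_1\})$ for $\theta\in\mathbb S^n$. The function $\Phi_s$ is $(1+c_n)$-Lipschitz, and
\[
\sqrt{t^2+(\partial_sW)^2}\le t+\frac{\kappa^2(\dv Y)^2}{2t}+\alpha|\Delta W|,
\]
the quotient being read as $0$ where $t=0$. In polar coordinates, \eqref{visc} and \eqref{speed} give
\begin{align*}
\int_B\Phi(|\nabla V|)\le{}&\int_0^{s_1}e^{-ns}\Big(\mathcal A+\frac{\kappa^2}2(1+c_n)(1+nc_n)Q\Big)\dd s\\
&+\frac{1+c_n}ne^{-ns_1}\mathcal A(s_1)+C(n,z)\sqrt{\alpha s_1}.
\end{align*}
By \eqref{dissip},
\[
\int_0^{s_1}e^{-ns}\mathcal A\dd s+\frac{e^{-ns_1}}n\mathcal A(s_1)\le\frac{\mathcal A(0)}n-\frac\kappa n\int_0^{s_1}e^{-ns}Q\dd s.
\]
The terms containing $Q$ have a nonpositive sum, because
\[
\frac n{2(n-1)}(1+c_n)(1+nc_n)\le\frac34\cdot\frac{25}{24}\cdot\frac98<1.
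\]
Thus $\int_B\Phi(|\nabla V|)\le(1+c_ne^{-ns_1})\mathcal A(0)/n+C(n,z)\sqrt{\alpha s_1}$. Let $\alpha\to0$, and then $s_1\to\infty$.
\end{proof}

The restriction $n\ge3$ is removed by adding two dummy variables.

\begin{corollary}\label{cor:mono}
Let $\Phi$ be as in Lemma~\ref{lem:ext} with $n=d+1$, and let $w$ be a $\gamma$-minimizer of $\Phi$ in $B_1\subset\R^d$. Then
\[
2^{d-1}\int(1-4|x|^2)_+\Phi(|\nabla w|)\le\int(1-|x|^2)_+\Phi(|\nabla w|)+C\gamma.
\]
\end{corollary}

\begin{proof}
Regard $w$ as a function of $(x,y)\in\R^d\times\R^2$. Its energy in the ball of radius $\rho\le1$ of $\R^{d+2}$ is $\mathcal E(\rho)=\pi\int(\rho^2-|x|^2)_+\Phi(|\nabla w|)\dd x$. If $V$ is as in Lemma~\ref{lem:ext} with $z=w$, then $V(\cdot,y)$ is a competitor for $w$ in a ball of $\R^d$, for $0<|y|<\rho$. Integration in $y$ gives $\mathcal E(\rho)\le\frac\rho n\mathcal E'(\rho)+\pi\rho^2\gamma$. It remains to integrate $(\rho^{-n}\mathcal E)'$ over $(\frac12,1)$.
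\end{proof}

\section{Free-discontinuity functionals with doubling growth}

Let $F$ be given by \eqref{weak}. The function $\varphi:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$, and for some $L,q\ge1$ it satisfies:
\begin{itemize}
\item[(H)] for every $x$, $\varphi(x,\cdot)$ is convex, $\varphi(x,0)=0$, $L^{-1}\le\varphi(x,1)\le L$, and $\varphi(x,\theta t)\le\theta^q\varphi(x,t)$ for all $\theta,t\ge1$.
\end{itemize}
For convex functions, the last inequality with some $q$ is equivalent to the doubling condition $\varphi(x,2t)\le C\varphi(x,t)$ for $t\ge1$.

A \emph{gauge} is a nondecreasing function $h:(0,\infty)\to[0,\infty)$. A function $u\in SBV_{\rm loc}(\Omega)$ with locally finite energy is a \emph{quasi-minimizer with gauge $h$} if
\[
F(u,B_r(x))\le F(v,B_r(x))+h(r)r^{d-1}\quad\text{whenever }\{v\ne u\}\Subset B_r(x)\Subset\Omega .
\]
Local minimizers correspond to $h=0$, and the quasi-minimizers of \cite{LSSV} to $h(r)=\eta r$.

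We measure the dependence on $x$ by
\[
\osc(r,s):=\sup\Big\{\Big|\frac{\varphi(x,t)}{\varphi(y,t)}-1\Big|:\ x\in B_r(y)\subset\Omega,\ t\ge1,\ \varphi(y,t)\le\frac sr\Big\},
\]
with $\sup\emptyset=0$. We assume one of the following conditions.
\begin{itemize}
\item[(A)] There are $\sigma>0$ and a nondecreasing $\omega$ such that $\osc(r,r^{-\sigma})\le\omega(r)$ for $r\le1$, and $\int_0^1(\omega(r)+h(r))\frac{\mathrm dr}r<\infty$.
\item[(B)] There is $p>1$ such that $\varphi(x,\theta t)\ge L^{-1}\theta^p\varphi(x,t)$ for $\theta,t\ge1$. Moreover $h(0^+)=0$, and $\osc(r,s)\to0$ as $r+s\to0$.
\end{itemize}
By the \emph{data} we mean $d,q,L,h$, together with $\sigma,\omega$ in case (A), and with $p$ and the rate of convergence of $\osc$ in case (B). The hypotheses of \cite{LSSV} imply (H) and (B), since $s/r\le1/|B_r|$ for small $r$ and $s$.

\subsection{A comparison lemma}

We first work in a normalized setting. Let $\psi\in\Cq$ with $\psi(1)=1$, and let $f$ be measurable in $x\in B_2$ with $f(x,\cdot)\in\Cq$. Given $\e,s,T,\gamma>0$ and $u\in SBV(B_2)$, define $\Lambda$ by $\psi(\Lambda)=s/\e$, and set
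\begin{gather*}
G(v,A):=\int_Af(x,|\nabla v|)\dd x+\frac1\e\Hd(S_v\cap A),\\
\mu(A):=G(u,A),\qquad\nu(A):=\frac1\e\Hd(S_u\cap A),\qquad J:=\nu(B_2).
\end{gather*}
We assume:
\begin{itemize}
\item[(a)] $\mu(B_2)\le1$;
\item[(b)] $G(u,B_2)\le G(v,B_2)+\gamma$ whenever $\{v\ne u\}\Subset B_2$;
\item[(c)] $|f-\psi|\le\gamma\psi$ on $B_2\times[0,2\max\{T,\Lambda\}]$;
\item[(d)] $\gamma\le2^{-q-2}$, $T\ge T_*$, $s\psi'(T)\le1$ and $\e\le\e_*$.
\end{itemize}
The constants $T_*=T_*(d,q)\ge1$ and $\e_*=\e_*(d,q,s)\le s$ are fixed in the next proof. All errors are measured by
\[
\Err:=\gamma+T^{-1/(dq)}+s\psi'(T)J.
\]

\begin{lemma}[Comparison]\label{lem:comp}
Under {\rm(a)--(d)} there is $w\in C^\infty(\overline B_1)$, with $|\nabla w|\le T$, $|\nabla^2w|\le T^2$ and $\int_{B_1}\psi(|\nabla w|)\le C$, such that:
\begin{itemize}
\item[(i)] $\nu(B_1)\le C\Err$;
\item[(ii)] $w$ is a $C\Err$-minimizer of $\psi_T$, and hence of $\psi$;
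\item[(iii)] for every Lipschitz $\zeta:\R^d\to[0,1]$ vanishing outside $B_1$,
\[
\Big|\int\zeta\dd\mu-\int\zeta\,\psi(|\nabla w|)\dd x\Big|\le C(1+\Lip\zeta)\Err.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $t\le1+2f(x,t)$, we have $\int_{B_2}|\nabla u|\le C$. Note also that $s\le1$ and $(s/\e)^{1/q}\le\Lambda\le s/\e$. We may assume that $0$ is a median of $u$ in $B_2$. Spheres $\partial B_\rho$ will always be chosen with $\Hd(S_u\cap\partial B_\rho)=0$.

\emph{Step 1: Truncation.} Set
\[
k_j=\Lambda(1-2^{-j-1}),\qquad\rho_j=\tfrac74+2^{-j-2},\qquad y_j=|\{|u|>k_j\}\cap B_{\rho_j}|.
\]
The Sobolev--Poincar\'e inequality for the truncations $\min\{(\pm u)_+/k_0,1\}$ gives $y_0\le C(\Lambda^{-1}+\e)^{d/(d-1)}$.

Choose $\rho\in(\rho_{j+1},\rho_j)$ with $\Hd(\{|\tilde u|>k_j\}\cap\partial B_\rho)\le2^{j+3}y_j$, and let $E=\{|u|>k_j\}\cap B_\rho$. Truncating $u$ at $\pm k_j$ inside $B_\rho$, we obtain from (b)
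\[
\int_Ef(x,|\nabla u|)\le2^{j+3}y_j/\e+\gamma.
\]
By (c) and convexity, $t\le\Lambda(1+2\e f(x,t)/s)$. Hence $\Lambda^{-1}\int_E|\nabla u|\le C2^js^{-1}(y_j+\e\gamma)$. The Sobolev inequality for $\chi_{B_\rho}\min\{(|u|-k_j)_+/(k_{j+1}-k_j),1\}$ now gives
\[
y_{j+1}^{(d-1)/d}\le C_04^js^{-1}(y_j+\e\gamma)+C_0\e J,\qquad C_0=C_0(d).
\]
We claim that
\begin{equation}\label{cut}
y:=|\{|u|>\Lambda\}\cap B_{7/4}|\le\e\gamma+(2C_0\e J)^{d/(d-1)}.
\end{equation}
Otherwise every $y_j$ exceeds the right-hand side, and so $y_{j+1}\le(4C_04^jy_j/s)^{d/(d-1)}$ for all $j$. For $\e_*$ small, $y_0$ is below the threshold of the iteration lemma. Then $y\le y_j\to0$, a contradiction.

Reducing $\e_*$, we deduce from \eqref{cut} that $y/\e\le\gamma+sJ\le\Err$. Let $\bar u$ be the truncation of $u$ at $\pm\Lambda$. Fix $\rho\in(\frac32,\frac74)$ with $\Hd(\{|\tilde u|>\Lambda\}\cap\partial B_\rho)\le4y$. By (b),
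\begin{equation}\label{qm}
G(u,B_\rho)\le G(z,B_\rho)+C\Err\quad\text{if }z\in SBV(B_\rho),\ z=\bar u\text{ outside }B_{3/2}.
\end{equation}

\emph{Step 2: Mollification.} We have $|D^s\bar u|(B_2)\le2\Lambda\e J\le2sJ$, so $|D\bar u|(B_2)\le C$. By \eqref{below}, for every Borel set $A\subset B_2$,
\begin{equation}\label{relax}
\psi_T(|D\bar u|)(A)\le\int_Af(x,|\nabla u|)+C\Err\le C.
\end{equation}
Since $\Lambda\psi'(\Lambda)\le qs/\e$, we also have $\psi_\Lambda(|D\bar u|)(B_2)\le C$.

For $\delta<\frac1{16}$, let $w=\bar u*\varrho_\delta$. By \eqref{jensen}, $\int_{B_{7/4}}\psi_T(|\nabla w|)\le C$. Take any $v\in w+W^{1,1}_0(B_1)$ with $\int_{B_1}\psi_T(|\nabla v|)\le\int_{B_1}\psi_T(|\nabla w|)$, extend it by $w$, and put $v_\delta=v*\varrho_\delta$. Then $\int_{B_{7/4}}|\nabla v|\le C$. So in $B_{3/2}$ we have $|\nabla w|,|\nabla v_\delta|\le C_1\delta^{-d}$ and $|\nabla^2w|\le C_1\delta^{-d-1}$, with $C_1=C_1(d,q)$.

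We choose $\delta=(C_1/T)^{1/d}$. For $T_*$ large, $w$ then satisfies the stated bounds, $|\nabla v_\delta|\le T$, and $\delta^{1/q}\le\frac12$. Moreover, $\delta\le\delta^{1/q}\le C\Err$. By \eqref{jensen} and \eqref{relax}, every Lipschitz $\zeta:\R^d\to[0,1]$ vanishing outside $B_{3/2}$ satisfies
\begin{equation}\label{upper}
\int\zeta\,\psi(|\nabla w|)\le\int\zeta f(x,|\nabla u|)+C(1+\Lip\zeta)\Err.
\end{equation}

\emph{Step 3: Gluing.} Let $\eta$ be a cut-off between $B_{5/4}$ and $B_{3/2}$ with $|\nabla\eta|\le4$. Set $z=\eta v_\delta+(1-\eta)\bar u$. In the annulus $U=B_{3/2}\setminus B_{5/4}$ we have $v_\delta=\bar u*\varrho_\delta*\varrho_\delta$. Thus $g:=|v_\delta-\bar u|\le2\Lambda$ there. By (c), Jensen's inequality and \eqref{diffq},
\[
\int_Uf(x,4g)\le C\int_U\psi_\Lambda(g)\le C\delta\int_U\psi_\Lambda\Big(\frac g{2\delta}\Big)\le C\delta.
\]
We use \eqref{split} with $\theta=\delta^{1/q}$, together with convexity, to get
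\[
\int_{B_\rho}f(x,|\nabla z|)\le\int\eta f(x,|\nabla v_\delta|)+\int_{B_\rho}(1-\eta)f(x,|\nabla u|)+C\delta^{1/q}.
\]
Since $|\nabla v_\delta|\le T$, (c) and Jensen's inequality bound the first integral on the right by $\int\eta\,\psi_T(|\nabla v|)+C\Err$. Up to a negligible set, $S_z\subset S_u\setminus B_{5/4}$. Therefore \eqref{qm} gives
\begin{equation}\label{lower}
\int\eta f(x,|\nabla u|)+\nu(B_1)\le\int\eta\,\psi_T(|\nabla v|)+C\Err.
\end{equation}

Adding \eqref{lower} and \eqref{upper} with $\zeta=\eta$, we find
\[
\nu(B_1)+\int_{B_1}\big(\psi_T(|\nabla w|)-\psi_T(|\nabla v|)\big)\le C\Err.
\]
This proves (i) and (ii). One inequality in (iii) is \eqref{upper}. The other follows from (i), from \eqref{lower} with $v=w$, and from \eqref{upper} applied to $\eta-\zeta$.
\end{proof}

From now on $N:=dq(d+1)(q+1)$.

\begin{corollary}\label{cor:two}
There are $R_1$ and $C_*$, depending only on $d,q$, such that the following holds under {\rm(a)--(d)}.
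\begin{itemize}
\item[(i)] If $\psi'(T)\le(1+c_{d+1})\psi'(1/T)$, then
\[
2^{d-1}\int(1-4|x|^2)_+\dd\mu\le\int(1-|x|^2)_+\dd\mu+C\Err.
\]
\item[(ii)] If $T=R^N$ with $R\ge R_1$, if \eqref{kink} holds, and if $\gamma+s\psi'(T)J\le R^{-N}$, then
\[
\mu(B_\tau)\le C_*R^{-1}\tau^{d-1}\qquad\text{for }\tau:=R^{-q-1}.
\]
\end{itemize}
\end{corollary}

\begin{proof}
For (i), define $\Phi$ by $\Phi(0)=0$ and $\Phi'=\max\{\psi_T',\psi'(1/T)\}$. It satisfies \eqref{flat}, and $0\le\Phi-\psi_T\le q/T$. So the function $w$ of Lemma~\ref{lem:comp} is a $C\Err$-minimizer of $\Phi$. We conclude by Corollary~\ref{cor:mono} and Lemma~\ref{lem:comp}(iii).

For (ii), note that $\Err\le2\tau^{d+1}$. Use Lemma~\ref{lem:comp}(iii) with a cut-off between $B_\tau$ and $B_{2\tau}\subset B_{1/4}$, and then Lemma~\ref{lem:tail}. This gives
\[
\mu(B_\tau)\le|B_{2\tau}|(4R)^q+CR^{1/2}\Err+T^{-1}+C\Err/\tau\le CR^{-1}\tau^{d-1}.\qedhere
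\]
\end{proof}

We may suppose that $R_1\ge\max\{T_*,2^{q+2}\}$.

\subsection{A decay lemma}

In this subsection we also assume that $\varphi(x,\cdot)$ is linear on $[0,1]$, so that it belongs to $\Cq$. This restriction is removed in the proof of Theorem~\ref{thm:ahl}.

\begin{lemma}[Decay alternative]\label{lem:decay}
Assume {\rm(H)}, and either {\rm(A)} or {\rm(B)}. There are $\e_0,\bar r>0$, depending only on the data, with the following property. Let $u$ be a quasi-minimizer with gauge $h$, let $r\le\bar r$ and $B_{2r}(y)\Subset\Omega$, and suppose that
\begin{equation}\label{small}
F(u,B_{2r}(y))\le\e_0r^{d-1}.
\end{equation}
Then either \eqref{small} holds with $r$ replaced by some $r'\le r/2$, or
\begin{equation}\label{stay}
F(u,B_{2r_i}(y))\le\tfrac12\kappa_{d-1}r_i^{d-1}\qquad\text{for all }r_i:=2^{-i}r,\ i\ge0.
\end{equation}
In case {\rm(A)}, $\e_0$ depends only on $d$ and $q$.
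\end{lemma}

\begin{proof}
Put $c=1/(2dq^2)$ and $\beta=c/(2qN)$. Fix an integer $l_0=l_0(d,q)$ such that
\begin{equation}\label{l0}
2^{l/q}\ge\max\{R_1,2^{d-1}C_*\}\quad\text{and}\quad l^{-\beta}\ge2^{-l/(2q)}\qquad\text{for }l\ge l_0.
\end{equation}
We shall choose, in this order, large integers $b,D,l_1$ and small numbers $s,\e_0,\bar r$. We always require $2^b\e_0\le\min\{\e_*,\kappa_{d-1}/2,1\}$ and $\bar r\le\e_0/L$.

\emph{Step 1: Levels and rescalings.} Let $\psi_0=\varphi(y,\cdot)$. For $l\ge0$, define $\lambda_l\ge1$ and $e_l$ by
\[
\psi_0(\lambda_l)=\frac{2^l\e_0}r,\qquad e_l=\log\frac{\psi_0'(\lambda_{l+1})}{\psi_0'(\lambda_l)}.
\]
Since $\psi_0\in\Cq$,
\begin{equation}\label{levels}
2^{1/q}\le\lambda_{l+1}/\lambda_l\le2,\qquad0\le e_l\le\log(2q).
\end{equation}
The \emph{rescaling $(i,l)$} consists of $\e=2^{l-i}\e_0$ and of the functions
\[
\frac{u(y+r_ix)}{r_i\lambda_l},\qquad f(x,t)=\frac{\varphi(y+r_ix,\lambda_lt)}{\psi_0(\lambda_l)},\qquad\psi(t)=\frac{\psi_0(\lambda_lt)}{\psi_0(\lambda_l)}.
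\]
Its energy measure is $\mu(A)=F(u,y+r_iA)/(\e r_i^{d-1})$. For $t\le2\max\{T,\Lambda\}$ we have $r_i\psi_0(\lambda_lt)\le2^q\max\{\e T^q,s\}$. Hence (b) and (c) hold for every
\begin{equation}\label{gamma}
\gamma\ge\osc\big(2r_i,2^{q+1}\max\{\e T^q,s\}\big)+2^{d-1}h(2r_i)/\e.
\end{equation}

We shall only use $l-i\in\{0,b\}$ and $T\le M(i+1)^M$, where $M$ depends on $d,q,b,D,l_1$. Under (A), for $\bar r$ small, we have $2^{q+1}T^q\le(2r_i)^{-\sigma}$ for all such $T$. So we may take
\[
\gamma=\gamma_i:=\omega(2r_i)+2^{d-1}h(2r_i)/\e_0+r_i.
\]
This sequence is decreasing, and $\Gamma:=\sum_{i\ge0}\gamma_i\to0$ as $\bar r\to0$. In particular, $\gamma_i\le\Gamma/(i+1)$.

Let $m_0$ be the first index $l\ge l_0$ with $e_l\ge l^{-\beta}$, and put $m_0=\infty$ if there is none. Under (B), \eqref{basic} and \eqref{levels} give
\[
\sum_{j=l_0}^{l-1}e_j\ge\frac{p-1}q(l-l_0)\log2-\log(qL).
\]
Since $\sum_{j=1}^{l}j^{-\beta}=o(l)$, in this case we can fix $l_1=l_1(d,q,p,L)$ so that $m_0\le l_1$.

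\emph{Step 2: The case $m_0\le l_1$.} Use the rescaling $(0,0)$, with $R=\lambda_{m_0}/\lambda_0$ and $T=R^N$. Condition (a) is \eqref{small}. We have $2^{m_0/q}\le R\le2^{l_1}$, and $e_{m_0}\ge R^{-1/2}$ by \eqref{l0}. As $\lambda_{m_0+1}\le2\lambda_{m_0}$, this implies \eqref{kink}.

Both $T$ and $\psi'(T)\le qT^{q-1}$ are bounded in terms of $l_1$. Choose $s$, then $\e_0$, then $\bar r$ small. By \eqref{gamma}, under either (A) or (B), we obtain $\gamma+s\psi'(T)\le R^{-N}$. Corollary~\ref{cor:two}(ii) and \eqref{l0} give \eqref{small} for $r'=\tau r/2$.

This completes case (B). From now on (A) holds and $m_0>l_1$.

\emph{Step 3: Choice of a level.} If $m_0=\infty$, set $m'=i^*=\infty$. Otherwise, let $m$ maximize $e_l2^{-\beta l}$ over $l\ge m_0$, and define
\[
\vartheta=\min\{e_m,1\},\qquad m'=m+\frac1\beta\log_2\frac1\vartheta,\qquad l^*=m-\Big\lceil2q\log_2\frac D\vartheta\Big\rceil,\qquad i^*=l^*-b.
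\]
Since $e_m\ge e_{m_0}$, we have $\vartheta\ge m^{-\beta}$. Hence $i^*\ge m/2\ge l_0$ if $l_1$ is large. In both cases, the definitions of $m_0$ and $m$ give
\begin{equation}\label{envelope}
e_j\le j^{-\beta}+C2^{\beta(j-m')}\qquad\text{for all }j\ge l_0.
\end{equation}

\emph{Step 4: Propagation of smallness.} For $0\le i\le i^*$, use the rescaling $(i,l)$ with $l=i+b$. Denote its quantities by $\mu_i,\nu_i,J_i$, and set $\Theta_i=\int(1-|x|^2)_+\dd\mu_i$. Note that $\mu_{i+1}(A)=2^{d-1}\mu_i(A/2)$, and likewise for $\nu_i$. We claim that
\begin{equation}\label{claim}
\mu_i(B_2)\le1\qquad\text{for }0\le i\le i^*.
\end{equation}

For $i<i^*$ we have $m'-l\ge2q\log_2D$. Take
\[
T=\min\{l^{2dq},2^{(m'-l)/(2q)}\},\qquad k=\lceil q\log_2T\rceil.
\]
If $b$ and $D$ are large, then $T\ge T_*$ and $l-k\ge\max\{l_0,l/2\}$. By \eqref{levels} and \eqref{envelope},
\[
\log\frac{\psi'(T)}{\psi'(1/T)}\le\sum_{j=l-k}^{l+k-1}e_j\le Cl^{-\beta}\log l+C2^{-\beta(m'-l)/2}\le\log(1+c_{d+1}),
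\]
again for $b$ and $D$ large. In particular $\psi'(T)\le2q$, so (d) holds for $s$ and $\bar r$ small. Moreover,
\[
\Err\le\delta_i+2qsJ_i,\qquad\delta_i:=\gamma_i+l^{-2}+2^{-c(m'-l)}.
\]
Whenever $\mu_i(B_2)\le1$, Lemma~\ref{lem:comp}(i) and Corollary~\ref{cor:two}(i) therefore give, for $s$ small,
\begin{equation}\label{recursion}
J_{i+1}\le\tfrac12J_i+C\delta_i,\qquad\Theta_{i+1}\le\Theta_i+C(\delta_i+J_i).
\end{equation}

By \eqref{small}, $J_0,\Theta_0\le\mu_0(B_2)\le2^{-b}$. Thus \eqref{claim} holds for $i=0,1$ if $b\ge d$. Suppose it holds up to an index $i$ with $1\le i<i^*$. Summing \eqref{recursion}, we get
\[
\Theta_{i-1}\le C\big(2^{-b}+\Gamma+b^{-1}+D^{-2qc}\big)\le4^{-d},
\]
provided $b,D$ are large and $\bar r$ is small. Then $\mu_{i+1}(B_2)=4^{d-1}\mu_{i-1}(B_{1/2})\le4^d\Theta_{i-1}\le1$. This proves \eqref{claim}. If $m_0=\infty$, then \eqref{stay} follows.

\emph{Step 5: Decay at the last scale.} Let $m_0<\infty$. Use the rescaling $(i^*,l^*)$, with $R=\lambda_m/\lambda_{l^*}$ and $T=R^N$. By \eqref{levels},
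\[
(D/\vartheta)^2\le R\le2(D/\vartheta)^{2q}.
\]
Hence $e_m\ge R^{-1/2}$, which gives \eqref{kink}. Since $\vartheta\ge m^{-\beta}$, we also have $T\le C(D)m\le C(D)(i^*+1)$, as required in Step 1.

We next bound $\psi'(T)$. Let $k=\lceil q\log_2T\rceil$. Since $1/\beta\ge2q^2N$, we have $k\le m'-m+C(D)$. Also $k\le C(D)\log m$. So \eqref{envelope} gives
\[
\log\frac{\psi'(T)}{\psi'(1)}\le\sum_{j=l^*}^{l^*+k-1}e_j\le k(m/2)^{-\beta}+C(D)\le C(D).
\]

Finally, $1/m\le\vartheta^{1/\beta}\le\vartheta^{2qN}$ and $2^{-c(m'-m)}=\vartheta^{2qN}$. Thus $\delta_i\le2/(i+1)+\vartheta^{2qN}$ for $i<i^*$. Iterating the first inequality in \eqref{recursion}, and recalling that $i^*\ge m/2$, we obtain
\[
J_{i^*}\le C\vartheta^{2qN},\qquad\gamma_{i^*}\le2\Gamma\vartheta^{2qN}.
\]
For $s$ and $\bar r$ small in terms of $D$, we conclude that (d) holds and
\[
\gamma_{i^*}+s\psi'(T)J_{i^*}\le C(D)(\Gamma+s)\vartheta^{2qN}\le R^{-N}.
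\]
We may require $D^2\ge\max\{R_1,2^{b+d-1}C_*\}$. Then Corollary~\ref{cor:two}(ii) yields \eqref{small} for $r'=\tau r_{i^*}/2$. In case (A), all constants except $\bar r$ were chosen in terms of $d$ and $q$ only.
\end{proof}

\subsection{Ahlfors-type regularity and strong minimizers}

\begin{theorem}[Ahlfors-type regularity]\label{thm:ahl}
Assume {\rm(H)}, and either {\rm(A)} or {\rm(B)}. There are $\theta_0,\rho_0>0$, depending only on the data, such that every quasi-minimizer $u$ with gauge $h$ satisfies
\begin{equation}\label{ahl}
\theta_0\rho^{d-1}\le F(u,B_\rho(x))\le(d\kappa_d+h(\rho))\rho^{d-1}
\end{equation}
whenever $x\in K_u$, $\rho\le\rho_0$ and $B_\rho(x)\subset\Omega$. Moreover,
\[
\Hd(K_u\setminus S_u)=0.
\]
In case {\rm(A)}, $\theta_0$ depends only on $d$ and $q$. In case {\rm(B)}, $K_u=\overline{S_u}\cap\Omega$.
\end{theorem}

\begin{proof}
The upper bound holds for every centre. It follows by setting $u$ equal to zero in a slightly smaller ball.

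For the lower bound, replace $\varphi(x,t)$ by $t\varphi(x,1)$ for $t\le1$. This preserves the assumptions and increases $\varphi$ by at most $L$. It adds at most $L\kappa_dr$ to the gauge, and at most $L\kappa_d\rho^d$ to the energy of $B_\rho(x)$. So we may assume that Lemma~\ref{lem:decay} applies.

Since $S_u$ is rectifiable, $\Hd$-a.e.\ $y\in S_u$ satisfies $\Hd(S_u\cap B_r(y))=(\kappa_{d-1}+o(1))r^{d-1}$. At such a point, \eqref{small} cannot hold for any $r\le\bar r$ with $B_{2r}(y)\Subset\Omega$. Indeed, repeated use of Lemma~\ref{lem:decay} would give
\[
\liminf_{r\to0}r^{1-d}F(u,B_{2r}(y))\le\kappa_{d-1}/2.
\]
If $x\in K_u$, there is such a point $y$ in $B_{\rho/4}(x)$. Hence $F(u,B_\rho(x))\ge\e_0(\rho/4)^{d-1}$ for $\rho\le4\bar r$.

By (S3), $\Hd(K_u)$ is locally finite, so $|K_u|=0$. Therefore $F(u,K_u\setminus S_u)=0$, and (S3) gives $\Hd(K_u\setminus S_u)=0$.

In case (B), the upper bound gives $\int_{B_\rho(x)}|\nabla u|^p\le C(d,L,h)\rho^{d-1}$ for $\rho\le1$. By Morrey's lemma, $u$ is continuous in $\Omega\setminus K_u$. Thus $S_u\subset K_u\subset\overline{S_u}$.
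\end{proof}

Let now $\Omega$ be bounded, $g\in L^\infty(\Omega)$, $\lambda>0$ and $m\ge1$. Consider
\begin{align*}
\mathcal F(u)&:=F(u,\Omega)+\lambda\int_\Omega|u-g|^m,\\
\mathcal G(K,u)&:=\int_{\Omega\setminus K}\big(\varphi(x,|\nabla u|)+\lambda|u-g|^m\big)+\Hd(K).
\end{align*}
The first functional is defined on $SBV(\Omega)$. The second is defined for $K$ relatively closed in $\Omega$ and $u\in W^{1,1}_{\rm loc}(\Omega\setminus K)$.

\begin{theorem}[Strong existence]\label{thm:main}
Let $\varphi$ satisfy {\rm(H)}, and either {\rm(A)} or {\rm(B)} with $h=0$. Assume that $\inf_x\varphi(x,t)/t\to\infty$ as $t\to\infty$. Then $\mathcal F$ has a minimizer. For every minimizer $u$, the pair $(K_u,u)$ minimizes $\mathcal G$, and $\mathcal G(K_u,u)=\mathcal F(u)$.
\end{theorem}

\begin{proof}
Truncation at $\pm\|g\|_\infty$ does not increase either functional, and it strictly decreases a finite value if it changes the function. The bulk term is convex in $\nabla u$ and, by Fatou's lemma, lower semicontinuous in $L^1$. So it is weakly lower semicontinuous. By superlinearity and (S1), $\mathcal F$ has a minimizer.

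Every minimizer satisfies $|u|\le\|g\|_\infty$. Truncating competitors, we see that it is a quasi-minimizer of $F$ with gauge $h(r)=\lambda\kappa_d(2\|g\|_\infty)^mr$. This gauge is admissible in both (A) and (B). Theorem~\ref{thm:ahl} gives $\mathcal G(K_u,u)=\mathcal F(u)$.

If $\mathcal G(K,v)<\infty$, the truncation $\bar v$ of $v$ belongs to $SBV(\Omega)$ by (S2). Hence $\mathcal F(u)\le\mathcal F(\bar v)\le\mathcal G(K,v)$.
\end{proof}

\begin{remark}\label{rem:ex}
Theorems~\ref{thm:ahl} and \ref{thm:main} apply to the following integrands, where $a$ is bounded and $0<\alpha\le1$.
\begin{itemize}
\item[(1)] $a(x)\psi(t)$, where $\psi$ is convex, doubling and superlinear with $\psi(0)=0<\psi(1)$, and $a$ is Dini continuous with $\inf a>0$. Examples are $\psi(t)=t\log(1+t)$ and $\psi(t)=t\log(1+\log(1+t))$. Here (A) holds.
\item[(2)] $t\log(1+t)+a(x)t^q$, with $0\le a\in C^{0,\alpha}$ and $1<q<1+\alpha$. Here $\osc(r,r^{-\sigma})\le C[a]_\alpha r^{\alpha-(1+\sigma)(q-1)}$, so (A) holds for small $\sigma$.
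\item[(3)] $t^p+a(x)t^q$, with $0\le a\in C^{0,\alpha}$ and $1<p\le q\le p(1+\alpha)$. If $1\le t^p\le s/r$, then $r^\alpha t^{q-p}\le s^\alpha$. Hence $\osc(r,s)\le[a]_\alpha s^\alpha$, and (B) holds.
\end{itemize}
\end{remark}

\section{Sharpness of the assumptions}\label{sec:sharp}

The constants in Theorem~\ref{thm:ahl} do not depend on $\Omega$. Accordingly, we say that \emph{the density bound fails} for a class of integrands and a gauge if no $\theta_0,\rho_0>0$ make the lower bound in \eqref{ahl} true for all open sets, all integrands of the class and all quasi-minimizers. The Dirichlet problems below have solutions by truncation and (S1), as in Theorem~\ref{thm:main}. We write $x=(x',x_d)$.

\subsection{The double-phase range}

We use the checkerboard geometry of Zhikov \cite{Zh}; see also \cite{ELM}.

\begin{proposition}\label{prop:dp}
Let $p>1$, $0<\alpha\le1$ and $q>p(1+\alpha)$. The density bound fails for local minimizers when $\varphi(x,t)=t^p+a(x)t^q$ with $a(x)=(|x_d|-|x'|)_+^\alpha$.
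\end{proposition}

\begin{proof}
Suppose that it holds with constants $\theta_0,\rho_0$. The substitution $u(x)=r^{1-1/p}U(x/r)$ turns $r^{1-d}F$ into
\[
F_r(U)=\int\big(|\nabla U|^p+r^{1+\alpha-q/p}a\,|\nabla U|^q\big)+\Hd(S_U),
\]
and $r^{1+\alpha-q/p}\to\infty$ as $r\to0$. Fix $0<\e<\min\{2^{1-d}\theta_0,8^{1-d}\kappa_{d-1}\}$. Let $U_0=0$ in $B_\rho$, and let $U_0$ be the truncation of $\delta x_d/|x'|$ at $\pm\delta$ elsewhere. Its gradient vanishes in the double cone $\{a>0\}$. Choosing $\rho$ and then $\delta$ small, we have $F_r(U_0,B_2)\le\e$ for all $r$.

Let $U_r$, with $|U_r|\le\delta$, minimize $F_r(\cdot,B_2)$ among functions equal to $U_0$ outside $B_1$. For small $r$, the density bound implies $U_r\in W^{1,p}(B_{1/2})$. By the upper bound in \eqref{ahl}, whose proof uses only minimality, and by Morrey's lemma, the $U_r$ are equi-H\"older in $B_{1/4}$.

By (S1), a subsequence converges to some $U$ with $\Hd(S_U)\le\e$ and $\nabla U=0$ in the cone. The limit is Sobolev and continuous in $B_{1/4}$. So it takes a single value on both halves of the cone inside $B_{1/4}$.

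For a set of $x'$ of positive measure with $|x'|<\frac18$, the vertical line through $x'$ misses $S_U$. On almost all of these lines, $U=\delta$ for $\frac18<x_d<\frac32$ and $U=-\delta$ for $-\frac32<x_d<-\frac18$. Both segments meet $B_{1/4}$, a contradiction.
\end{proof}

\subsection{The modulus of continuity}

The next construction uses separated variables, in the spirit of \cite{PS}.

\begin{proposition}\label{prop:log}
Let $d=2$, $\psi(t)=t\log(1+t)$ and $0<\varkappa<1$. The density bound fails for local minimizers in the class of integrands $a(x)\psi(t)$ with $\frac12\le a\le2$ and $|a(x)-a(y)|\le|\log|x-y||^{-\varkappa}$ for $|x-y|<1$.
\end{proposition}

\begin{proof}
\emph{Step 1: An explicit solution.} Fix $0<\e<\frac14$, take $k$ large in terms of $\e$ and $\varkappa$, and put $r=e^{-k}$. In polar coordinates $(\rho,\theta)$ on $B_{2r}$, set
\begin{gather*}
\ell=\log(1/\rho),\qquad S=\sin^2\theta,\qquad\delta=k^{-2},\qquad b=\delta(1-\delta),\\
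Q=\frac{\delta^2+(1+b)S}{\delta+S},\qquad Z=\big(\delta^2+(1+b)S\big)^{-\frac12+\frac\delta{2(1+b)}},\\
u_0=\frac\e k\Big(\frac\rho\ell\Big)^\delta Z\sin\theta,\qquad\chi=\rho(1+\ell)(\delta+S)^{b/2}\cos\theta.
\end{gather*}
Let $\xi=(1+1/\ell)Q\sin\theta\,e_\rho+\cos\theta\,e_\theta$. Differentiating, we find $(Z\sin\theta)'=\delta Z\cos\theta/Q$ and
\[
\nabla u_0=\frac\e k\Big(\frac\rho\ell\Big)^\delta\frac{\delta Z}{\rho Q}\,\xi,\qquad\Sigma:=(-\partial_2\chi,\partial_1\chi)=\ell(\delta+S)^{b/2}\xi.
\]
We have $\delta\le Q\le2$, $S|Q-1|\le\delta$, $\frac12\le Z\le1/\delta$ and $|u_0|\le\e/k$. Hence $|\xi|=1+O(1/k)$, and
\[
|\Sigma|=\ell\,(1+O(1/k)),\qquad\psi'(|\nabla u_0|)=\ell\,(1+O(\log k/k)).
\]
Therefore $a_0:=|\Sigma|/\psi'(|\nabla u_0|)=1+O(\log k/k)$ in $B_{2r}\setminus\{0\}$. The divergence-free field $\Sigma$ equals $a_0\psi'(|\nabla u_0|)\nabla u_0/|\nabla u_0|$.

The function $Z\sin\theta$ is monotone on half circles, with maximum in $[\frac12,1]$. So $\int_{\partial B_\rho}a_0\psi(|\nabla u_0|)$ is comparable to $\frac\e k\ell(\rho/\ell)^\delta$, with absolute constants. Let $\rho_1=e^{-Dk}$, where $D$ is a large multiple of $1/\e$. For large $k$ we obtain
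\begin{equation}\label{twoscales}
E_0:=\int_{B_{2r}}a_0\psi(|\nabla u_0|)\le C\e r,\qquad\int_{B_{\rho_1}}a_0\psi(|\nabla u_0|)>2\pi\rho_1.
\end{equation}

\emph{Step 2: The coefficient.} Let $\hat a$ equal $\sup a_0$ in $B_{\rho_1/2}$ and $\inf a_0$ outside $B_{\rho_1}$, and be affine in $\rho$ in between. Put $a=\max\{a_0,\hat a\}$. The explicit formulas give $\Lip a\le k^C/\rho_1\le\rho_1^{-2}$, while the oscillation of $a$ is $O(\log k/k)$. Use the first bound for $|x-y|\le\rho_1^4$, and the second otherwise. This shows that $a$ has the required modulus of continuity for large $k$.

\emph{Step 3: A crack must appear.} Let $u$, with $|u|\le\e/k$, minimize $F(\cdot,B_{2r})$ among functions equal to $u_0$ outside $B_r$. Compare with $u_0$ set equal to zero in $B_{\rho_1}$. By \eqref{twoscales}, $F(u,B_{2r})<E_0$.

Suppose that $\mathcal H^1(S_u\cap B_{r/2})=0$. Then $|\Sigma|\le2k$ a.e.\ on $S_u$, and the jumps of $u$ are at most $2\e/k$. Using $a\ge a_0$, convexity and an integration by parts, we get
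\[
F(u,B_{2r})\ge E_0+\int\Sigma\cdot(\nabla u-\nabla u_0)+\mathcal H^1(S_u)\ge E_0+(1-4\e)\mathcal H^1(S_u).
\]
The singularity at the origin is harmless: $|\Sigma||\nabla u|\le a_0\psi(|\nabla u|)+|\Sigma||\nabla u_0|$ is integrable, and $\rho^{-1}\int_{B_\rho}|\Sigma|\to0$. We have reached a contradiction.

Thus the local minimizer $u$ in $B_r$ has a point $x\in K_u\cap B_{r/2}$, and $F(u,B_{r/2}(x))\le C\e r$. Both $\e$ and $r$ can be taken arbitrarily small.
\end{proof}

\subsection{The doubling condition}

A convex $\psi$ with $\psi(0)=0$, $\psi\not\equiv0$, fails to be doubling at infinity exactly when $t\psi'(t)/\psi(t)$ is unbounded as $t\to\infty$. Such a function is superlinear.

\begin{proposition}\label{prop:doub}
Let $\psi:[0,\infty)\to[0,\infty)$ be convex, with $\psi(0)=0$ and $\limsup_{t\to\infty}t\psi'(t)/\psi(t)=\infty$. Then the density bound fails for $\varphi=\psi$ and some gauge with $h(0^+)=0$. If $\limsup_{t\to\infty}t\psi'(t)/\psi(t)^3=\infty$, one can take $h(\rho)=C(d)\rho^{1/2}$.
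\end{proposition}

The last condition is met by piecewise affine functions with rapidly increasing slopes. Hence doubling cannot be omitted in either (A) or (B).

\begin{proof}
Fix $0<\e<\frac12$ and $M=2^{d+1}$. For large $\lambda$, set
\[
r=\frac\e{\psi(\lambda)},\qquad H=\frac{2M}{\psi'(\lambda)},\qquad\ell^2=\frac{4rH}\lambda.
\]
Since $(\ell/r)^2=8M\psi(\lambda)/(\e\lambda\psi'(\lambda))$, we can choose $\lambda$ so that $r\le\e$ and $\ell\le\e r$. Then $H/\ell=\lambda\ell/(4r)<\lambda$. The number $\lambda':=(\lambda^2-H^2/\ell^2)^{1/2}$ satisfies $\lambda-\lambda'\le H/(4r)$. Define
\[
u_0(x)=\lambda'x_d+H(1-|x'|/\ell)_+\operatorname{sign}x_d,
\]
so that $|\nabla u_0|\le\lambda$. Let $Q=\{|x'|<r,\ |x_d|<r\}$ and $Z=Q\cap\{|x'|<\ell\}$. Let $u$ minimize
\[
F(v,\overline Q)+\frac{2M}r\,|Z\cap\{v\ne u_0\}|
\]
among $v\in SBV(2Q)$ equal to $u_0$ outside $Q$. The added term is lower semicontinuous under a.e.\ convergence. The function $u$ is a quasi-minimizer of $F$ in $Q$, with gauge $C(d)\min\{\rho,\ell\}/r$.

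We estimate the functional along vertical lines, using slicing \cite[Section~3.11]{AFP}. For $|x'|>\ell$, the cost of $u_0$ per line is $2r\psi(\lambda')\le1$. The cost of $u$ is at least the same, because either the line carries a jump or Jensen's inequality applies. For $|x'|<\ell$, the cost of $u_0$ per line is at most $2$.

Suppose that $K_u$ does not meet $\{|x'|<\ell/2,\ |x_d|<r/2\}$, and consider a typical line with $|x'|<\ell/2$. If $u\ne u_0$ a.e.\ on $(0,r/2)$ or on $(-r/2,0)$, the added term costs at least $M$. Otherwise $u=u_0$ at a point of each interval. Between these points, the inequality $\psi(t)\ge\psi'(\lambda)(t-\lambda)$ gives a bulk cost of at least
\[
\psi'(\lambda)\big(H-(\lambda-\lambda')r\big)\ge M.
\]
Minimality would then imply $M2^{1-d}\le2$, which is false.

Hence there is $x\in K_u$ with $B_{r/2}(x)\subset Q$. Comparison with $u_0$ gives $F(u,B_{r/2}(x))\le C(d)\e r^{d-1}$. Now take a sequence $\e_j\to0$, with corresponding $r_j,\ell_j$, and define
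\[
h(\rho)=C(d)\sup_j\frac{\min\{\rho,\ell_j\}}{r_j}.
\]
Since $\ell_j/r_j\to0$, we have $h(0^+)=0$. Under the stronger assumption on $\psi$, we can also arrange that $\ell_j\le r_j^2$, because $\ell^2/r^4=8M\psi(\lambda)^3/(\e^3\lambda\psi'(\lambda))$. Then $h(\rho)\le C(d)\rho^{1/2}$.
\end{proof}

\end{document}
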